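\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\Rspace}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\reach}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Offset}[2]{#1^{\oplus #2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fill}{fill}
\newcommand{\standing}[1]{\begin{center}\fbox{\parbox{0.93\linewidth}{#1}}\end{center}}

\title{When a sample reveals the Betti numbers of a shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

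\begin{document}
\maketitle

\begin{abstract}
Let $\M\subseteq\Rspace^d$ be an unknown compact set of reach at least $\reach$. We observe a finite set $P$ such that every point of $\M$ is within $\eps$ of $P$ and every point of $P$ is within $\delta$ of $\M$. We prove that the Betti numbers of $\M$ can be computed from $P$ in polynomial time whenever $\eps+\delta<\reach$, for fixed $d$ and fixed $(\eps+\delta)/\reach$. The condition is optimal: if it fails, $P$ need not determine the Betti numbers. Under this condition, the persistence diagram of $P$ does not always contain the answer, and finding any set that fits the sample is NP-hard. Our algorithm instead solves a linear system whose solutions certify that all sets fitting the sample have the same Betti numbers. In particular, it finds the homeomorphism type of a connected closed surface in $\Rspace^d$ from any sample with $\eps+\delta<\reach$.
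\end{abstract}

\section{Introduction}

Suppose that a finite set $P\subseteq\Rspace^d$ has been measured near an unknown compact set $\M$, and that we wish to learn the topology of $\M$ from $P$. In the standard model for this problem, the reach of $\M$ is at least a known number $\reach>0$, every point of $\M$ is within distance $\eps$ of $P$, and every point of $P$ is within distance $\delta$ of $\M$. Thus $\eps$ measures the gaps in the sample and $\delta$ its noise.

The usual method is to compute a union of balls centered on $P$, or equivalently an $\alpha$-complex. Niyogi, Smale and Weinberger~\cite{NSW} proved that this recovers the homotopy type of a submanifold when $\eps/\reach$ and $\delta/\reach$ are small. After several extensions and improvements~\cite{CCSL,ALS,Kim}, Attali et al.~\cite{tight} found the exact range of $(\eps,\delta)$ in which the method is guaranteed to work. Attali, Cl\'emot, Dornelas and Lieutier~\cite{ACDL} start from that range and, under additional angle conditions, collapse the $\alpha$-complex onto a triangulation of a hypersurface. For noiseless samples of surfaces in $\Rspace^3$, the version of their algorithm that uses only $P$ is proved correct for $\eps\le0.178\,\reach$.

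These bounds describe particular methods. Here we ask for the limit of the problem itself. For which $\eps$ and $\delta$ does the sample determine the topology of $\M$, and can an efficient algorithm reach that limit?

\subparagraph{Contributions.}
We answer both questions for Betti numbers, in every dimension and for all sets of positive reach. The limit is
\begin{equation}\label{eq:condition}
\eps+\delta<\reach .
\end{equation}
Our main result (Theorem~\ref{thm:main}) is an algorithm that computes the Betti numbers of $\M$ under~\eqref{eq:condition}. For fixed $d$ and fixed $(\eps+\delta)/\reach$, it runs in polynomial time. If~\eqref{eq:condition} fails, no algorithm exists, and the boundary $\eps+\delta=\reach$ is the same for closed manifolds of known dimension (Proposition~\ref{prop:optimal}). Table~\ref{tab} compares~\eqref{eq:condition} with the standard guarantees. We also obtain the exponent of the torsion in the homology of $\M$ and, when $\M$ is a connected closed surface of any codimension, its homeomorphism type.

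\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
 & $\eps/\reach$ if $\delta=0$ & $\eps/\reach$ if $\delta=\eps$ & $\delta/\reach$ as $\eps\to0$\\
\midrule
One union of balls, general sets~\cite{tight} & $0.414$ & $0.172$ & $0.293$\\
One union of balls, manifolds~\cite{tight} & $0.586$ & $0.172$ & $0.293$\\
Interleaving two unions of balls~\cite{CL,CEH} & $0.5$ & $0.25$ & $0.5$\\
This paper, general sets (optimal) & $1$ & $0.5$ & $1$\\
\bottomrule
\end{tabular}
\caption{Sampling thresholds for inferring Betti numbers.}\label{tab}
\end{table}

It is easy to see that~\eqref{eq:condition} determines the answer. The difficulty is to compute it, and we show that two natural approaches fail. First, two samples satisfying~\eqref{eq:condition} can have the same persistence diagram although the sampled sets have different Betti numbers (Proposition~\ref{prop:blind}). Second, it is NP-hard to find any set of reach at least $\reach$ that fits the sample (Proposition~\ref{prop:hard}).

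Our result has two limitations. The algorithm returns invariants and not a mesh near $P$, and we do not know whether the full homotopy type can be computed in polynomial time under~\eqref{eq:condition}. Also, although the exponent in the running time is absolute, the constant factor is far too large for practical use.

\subparagraph{Techniques.}
The idea is already visible in a graph. A \emph{perfect code} is a set of vertices that meets every closed neighborhood exactly once. Its indicator vector $x$ satisfies $Ax=\mathbf 1$, where $A$ is the adjacency matrix plus the identity. Finding a perfect code is NP-hard, but if one exists its size is easy to compute. Indeed, any \emph{rational} solution of $Au=\mathbf 1$ gives
\[
\langle x,\mathbf 1\rangle=\langle x,Au\rangle=\langle Ax,u\rangle=\langle\mathbf 1,u\rangle .
\]
The unknown code is used twice in this argument: to show that the linear system has a solution, and to show that every solution gives the right number.

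We do the same for Betti numbers. We describe a candidate shape by a subset $X$ of a fine grid, subject to local constraints. The Betti numbers of $X$ are traces of $I-\partial G-G\partial$, where $\partial$ is the boundary matrix of $X$ and $G$ is any matrix with $\partial G\partial=\partial$. In general, each entry of $G$ has to depend on all of $X$. We show that under~\eqref{eq:condition} there is a single formula for $G$, valid for all candidates, in which the entry in row $\sigma$ and column $\tau$ depends only on $X$ near $\sigma$ and near $\tau$. The formula comes from comparing $X$ with the true shape, which we do not know. But it consists of quadratically many numbers, and the conditions that make it valid are linear in these numbers. We can therefore find such a formula by Gaussian elimination.

\subparagraph{Related work.}
Chazal and Lieutier~\cite{CL} and Cohen-Steiner, Edelsbrunner and Harer~\cite{CEH} read Betti numbers from the persistent homology of the sample; see also~\cite{CO}. In our model, their interleaving argument applies when $\eps+\delta<\reach/2$. Attali and Lieutier~\cite{hard} studied whether a shape can be reconstructed under such weak conditions, and proved that a natural step toward this is NP-complete. For surfaces sampled in proportion to the local feature size, Shewchuk~\cite{Shewchuk} and Khoury~\cite{Khoury} have recently weakened the conditions under which the restricted Delaunay complex is a triangulation. That complex is defined in terms of $\M$ itself. Bjerkevik~\cite{Bjerkevik} proved impossibility results in the same model. To our knowledge, no polynomial-time algorithm was known in the whole range~\eqref{eq:condition}, even in the plane.

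Several of our ingredients are classical. Nearby spaces that are uniformly locally contractible are homotopy equivalent~\cite{Petersen}, and for hypersurfaces the ball-map~\cite{ballmap} even gives an isotopy. Section~\ref{sec:patterns} is a chain-level version of the first fact, in which we keep track of locality. Lemma~\ref{lem:ball} adapts an argument from~\cite{collapses}. That all perfect codes of a graph have the same size is due to Bange, Barkauskas and Slater~\cite{BBS}. Our certificates are Nullstellensatz proofs of bounded degree~\cite{BIKPP}. Turning a low-degree proof of identifiability into an algorithm is a familiar strategy in sum-of-squares estimation~\cite{RSS}, where it usually recovers the hidden object. Here the object is hard to recover and only its invariants are computed.

\subparagraph{Outline.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:patterns} introduces admissible patterns, our discrete candidate shapes, and compares them by local chain maps. Section~\ref{sec:algorithm} computes their Betti numbers without finding one of them. Section~\ref{sec:samples} applies this to samples and shows that~\eqref{eq:condition} is optimal. The remaining proofs are in the appendices.

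\section{Preliminaries}\label{sec:prelim}

\paragraph*{Subsets, reach and samples.}
We write $B(x,r)$ for a closed ball and $\Offset{A}{r}=\bigcup_{x\in A}B(x,r)$ for the $r$-offset of $A\subseteq\Rspace^d$. A non-empty compact set $\M$ has \emph{reach at least $\reach$} if every point $y$ with $\dist(y,\M)<\reach$ has a unique nearest point $\pi_\M(y)$ in $\M$. We use two facts about such sets~\cite[Theorem~4.8]{Federer}. First, $\pi_\M$ is continuous on $\{y\mid\dist(y,\M)<\reach\}$. Second, if $0<\dist(y,\M)<\reach$ and $u$ is the unit vector pointing from $\pi_\M(y)$ to $y$, then
\begin{equation}\label{eq:federer}
\dist(\pi_\M(y)+\reach u,\M)=\reach .
\end{equation}
Given $\eps,\delta\ge0$ and $\reach>0$, we say that a compact set $\M$ \emph{fits} a finite non-empty set $P$ if $\M$ has reach at least $\reach$, $\M\subseteq\Offset P\eps$ and $P\subseteq\Offset\M\delta$.

\standing{Throughout, $\M$ is a compact subset of $\Rspace^d$ of reach at least $\reach$. It need not be a manifold. In all lemmas and proofs we rescale so that $\reach=1$.}

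The constant in~\eqref{eq:condition} comes from the next lemma. It allows radii up to twice the reach when the center is on $\M$.

\begin{lemma}\label{lem:ball}
Let $z\in\Rspace^d$ and $t=\dist(z,\M)$. If $t\le r<2-t$, then $\M\cap B(z,r)$ is contractible.
\end{lemma}

\begin{proof}
Let $x\in\M\cap B(z,r)$ and $y\in[x,z]$. The distance from $y$ to $\M$ is at most $\|y-x\|$ and at most $\|y-z\|+t$. It is therefore at most $(r+t)/2<1$, so $\pi_\M(y)$ is defined. Moreover,
\[
\|\pi_\M(y)-z\|\le\|\pi_\M(y)-y\|+\|y-z\|\le\|x-y\|+\|y-z\|\le r .
\]
Hence $(x,s)\mapsto\pi_\M((1-s)x+sz)$ contracts $\M\cap B(z,r)$ to $\pi_\M(z)$.
\end{proof}

We also need a weak form of the theorem of~\cite{NSW}, proved in Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:thin}
Let $0<\rho\le1/40$, and let $X$ be a finite set with $X\subseteq\Offset\M\rho$ and $\M\subseteq\Offset X\rho$. For every $y\in\Offset X{3\rho}$, the segment $[y,\pi_\M(y)]$ has length at most $4\rho$ and lies in $\Offset X{3\rho}$. In particular, $\Offset X{3\rho}$ deformation retracts onto $\M$.
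\end{lemma}

\paragraph*{Simplicial complexes and chains.}
A simplex is a finite non-empty set of points. We order $\Rspace^d$ lexicographically, orient simplices by this order, and write $z_\sigma$ for the first vertex of $\sigma$. Chains have integer coefficients unless stated otherwise. The boundary operator is $\partial$, and it vanishes on vertices. By a \emph{cycle} we mean a reduced cycle, so the coefficients of a $0$-cycle must sum to zero. The \emph{Betti numbers} are the ordinary ones, $\beta_j=\dim H_j(\,\cdot\,;\mathbb Q)$. For a matrix $A$ acting on chains, $A(\sigma,\tau)$ is the coefficient of $\sigma$ in $A\tau$, and $\tr_jA$ is the sum of $A(\sigma,\sigma)$ over the $j$-simplices $\sigma$.

\paragraph*{\v Cech complexes.}
For a fixed $\rho>0$ and a finite set $X$, let $K(X)$ be the complex of all non-empty subsets of $X$ that lie in some ball of radius $3\rho$. The functorial nerve theorem for closed convex covers~\cite{nerve} gives isomorphisms between the homology of $K(X)$ and that of $\Offset X{3\rho}$ which commute with the maps induced by inclusions $X\subseteq X'$.

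\section{Admissible patterns}\label{sec:patterns}

This section and the next concern a finite set $\Lambda$ and do not mention $\M$ or $P$. In Section~\ref{sec:samples}, $\Lambda$ will be the set of grid points near $P$.

\standing{We fix rational numbers $\rho,a>0$ and an integer $D\ge1$ with $a+24D\rho\le1$. We let $\Lambda\subseteq\Rspace^d$ be a finite non-empty set with at most $D$ points in any ball of radius $3\rho$.}

From now on, \emph{simplex} means simplex of $K(\Lambda)$. Simplices have dimension less than $D$ and diameter at most $6\rho\le1$. Setting $b=a+16(D-1)\rho$, we have
\begin{equation}\label{eq:budget}
b\le1\qquad\text{and}\qquad 2b+16D\rho\le2 .
\end{equation}
A \emph{pattern} is a subset $X\subseteq\Lambda$. The following definition is a discrete form of Lemma~\ref{lem:ball}.

\begin{definition}[Admissibility]\label{def:admissible}
A pattern $X$ is \emph{admissible at} $z\in\Lambda$ if
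\begin{enumerate}
\item $\dist(z,X)\le a$, and
\item whenever $\dist(z,X)\le r\le2-10\rho-\dist(z,X)$, every cycle of $K(X\cap B(z,r))$ is a boundary in $K(X\cap B(z,r+10\rho))$.
\end{enumerate}
It is \emph{admissible on} a set $W$ if it is admissible at every point of $\Lambda\cap W$. It is \emph{admissible} if it is admissible on $\Lambda$.
\end{definition}

Admissibility at $z$ depends only on $X\cap B(z,2)$. To test it, it suffices to consider the radii $r$ that are distances from $z$ to points of $X$.

We now build maps between patterns, one dimension at a time. The maps are defined for \emph{all} patterns, and they behave well wherever the patterns are admissible. For a $j$-chain $c$ and a pattern $Y$, choose once and for all a $(j+1)$-chain $\Fill(c,Y)$ of $K(Y)$ with boundary $c$. If there is none, set $\Fill(c,Y)=0$.

\subsection{Projections}

For a pattern $X$ we define a linear map $\varphi_X$ on the chains of $K(\Lambda)$. For a vertex $v$, let $\varphi_Xv$ be the first point of $X\cap B(v,a)$, or $0$ if this set is empty. For a simplex $\sigma$ of dimension $j\ge1$, let
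\[
\varphi_X\sigma=\Fill\bigl(\varphi_X\partial\sigma,\;X\cap B(z_\sigma,a+16j\rho)\bigr).
\]

\begin{lemma}\label{lem:projection}
The chain $\varphi_X\sigma$ lies in $K(X\cap B(z_\sigma,b))$ and depends only on $X\cap\Offset\sigma1$. If $X$ is admissible on $\sigma$, then $\varphi_X$ sends each vertex of $\sigma$ to a vertex, and $\partial\varphi_X\sigma=\varphi_X\partial\sigma$.
\end{lemma}

\begin{proof}
The first statement follows from the definition by induction, since $a+16j\rho\le b\le1$. For vertices, the second statement is Item~1 of Definition~\ref{def:admissible}. Let $\sigma$ have dimension $j\ge1$. By induction, $\varphi_X\partial\sigma$ is a cycle. Since $\sigma$ has diameter at most $6\rho$, this cycle lies in $K(X\cap B(z_\sigma,r))$ for $r=a+16(j-1)\rho+6\rho$. We have $\dist(z_\sigma,X)\le a\le r$ and $r+10\rho+\dist(z_\sigma,X)\le b+a\le2$. By Item~2, the required filling exists.
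\end{proof}

\subsection{Homotopies}

For patterns $X$ and $Y$ we define a linear map $h_{X,Y}$ that raises dimension by one. Let $h_{X,Y}\sigma=0$ if $\sigma\not\subseteq X$. For a $j$-simplex $\sigma\subseteq X$, let
\[
h_{X,Y}\sigma=\Fill\bigl(\sigma-\varphi_X\varphi_Y\sigma-h_{X,Y}\partial\sigma,\;X\cap B(z_\sigma,2b+16(j+1)\rho)\bigr).
\]

\begin{lemma}\label{lem:homotopy}
The chains $\varphi_X\varphi_Y\sigma$ and $h_{X,Y}\sigma$ lie in $K(X\cap B(z_\sigma,2))$ and depend only on $X\cap\Offset\sigma2$ and $Y\cap\Offset\sigma2$. If $\sigma\subseteq X$ and both patterns are admissible on $\Offset\sigma1$, then
\[
\sigma-\varphi_X\varphi_Y\sigma=\partial h_{X,Y}\sigma+h_{X,Y}\partial\sigma .
\]
\end{lemma}

\begin{proof}
The simplices of $\varphi_Y\sigma$ lie in $B(z_\sigma,b)\subseteq\Offset\sigma1$. By Lemma~\ref{lem:projection}, the chain $\varphi_X\varphi_Y\sigma$ lies in $K(X\cap B(z_\sigma,2b))$ and depends only on the two patterns inside $\Offset\sigma2$. The first statement follows by induction from~\eqref{eq:budget}.

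The hypotheses of the second statement pass to the faces of $\sigma$. By Lemma~\ref{lem:projection}, on these faces $\varphi_X\varphi_Y$ commutes with $\partial$ and sends vertices to vertices. Let $j=\dim\sigma$ and $c=\sigma-\varphi_X\varphi_Y\sigma-h_{X,Y}\partial\sigma$. If $j=0$, then $c$ is a difference of two vertices. If $j\ge1$, induction gives
\[
\partial c=\partial\sigma-\varphi_X\varphi_Y\partial\sigma-\partial h_{X,Y}\partial\sigma=h_{X,Y}\partial\partial\sigma=0 .
\]
So $c$ is a cycle. It lies in $K(X\cap B(z_\sigma,r))$ for $r=2b+16j\rho+6\rho$. Since $z_\sigma\in X$ and $r+10\rho\le2$ by~\eqref{eq:budget}, Item~2 of Definition~\ref{def:admissible} shows that the required filling exists.
\end{proof}

\section{Computing the Betti numbers of admissible patterns}\label{sec:algorithm}

By Lemmas~\ref{lem:projection} and~\ref{lem:homotopy}, the complexes $K(X)$ of all admissible patterns have the same homology. We now compute their Betti numbers, given $\Lambda$ and the promise that an admissible pattern exists.

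\subsection{Naive algorithm}

For a pattern $X$, let $I_X$ be the diagonal matrix that keeps the simplices contained in $X$ and sends the others to zero. Let $\partial_X=\partial I_X$. Then $I_X\partial_X=\partial_XI_X=\partial_X$ and $\partial_X^2=0$. A \emph{generalized inverse} of $\partial_X$ is a rational matrix $G$ that raises dimension by one and satisfies $\partial_XG\partial_X=\partial_X$. One exists with $G=I_XGI_X$: in each dimension, take a right inverse of $\partial_X$ on its image and extend it linearly to the rational chains of $K(X)$.

\begin{lemma}\label{lem:trace}
If $G$ is a generalized inverse of $\partial_X$, then $\beta_j(K(X))=\tr_j(I_X-\partial_XG-G\partial_X)$.
\end{lemma}

\begin{proof}
The matrices $\partial_XG$ and $G\partial_X$ are idempotent and preserve dimension, so their traces on $j$-chains are their ranks there. These equal the ranks of $\partial_X$ on $(j+1)$-chains and on $j$-chains, respectively. Finally, $\tr_jI_X$ is the number of $j$-simplices of $K(X)$.
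\end{proof}

The naive algorithm tries all patterns until it finds an admissible one, computes a generalized inverse, and applies Lemma~\ref{lem:trace}. The search takes exponential time. We will skip it and carry out the other two steps for all patterns at once.

\subsection{Polynomial version}

A \emph{family} assigns to every pattern $X$ a rational matrix $A_X$ whose rows and columns are indexed by simplices. Families are added and multiplied separately for each $X$. The \emph{window} of radius $L$ of two simplices is
\[
W_L(\sigma,\tau)=\Lambda\cap\bigl(B(z_\sigma,L)\cup B(z_\tau,L)\bigr).
\]
For fixed $L$, its size is bounded in terms of $d$, $\rho$ and $D$, however far apart $\sigma$ and $\tau$ are.

\begin{definition}[Range, null and narrow families]
Let $L\ge2$. A family $A$
\begin{itemize}
\item has \emph{range $L$} if each entry $A_X(\sigma,\tau)$ depends only on $X\cap W_L(\sigma,\tau)$;
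\item is \emph{$L$-null} if it has range $L$ and $A_X(\sigma,\tau)=0$ whenever $X$ is admissible on $W_{L-2}(\sigma,\tau)$;
\item is \emph{narrow} if $A_X(\sigma,\tau)=0$ for all $X$ whenever $\|z_\sigma-z_\tau\|>3$.
\end{itemize}
\end{definition}

The first two properties persist when $L$ increases. A null family vanishes at every admissible pattern.

\begin{definition}[Certificate]\label{def:certificate}
A \emph{certificate} consists of a family $G$ of range $13$ that raises dimension by one, a $13$-null family $N$, and rational numbers $t_0,\dots,t_{D-1}$, such that
\begin{enumerate}
\item the family $\partial_X-\partial_XG_X\partial_X$ is $13$-null, and
\item $\tr_j(I_X-\partial_XG_X-G_X\partial_X-N_X)=t_j$ for all $0\le j<D$ and all patterns $X$, admissible or not.
\end{enumerate}
\end{definition}

\begin{algo}[$\mathtt{CertifiedBetti}(\Lambda)$]\label{algo}
Write Definition~\ref{def:certificate} as a linear system, as in Lemma~\ref{lem:system} below. Find any rational solution $(G,N,t)$ and return $t_0,\dots,t_{D-1}$.
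\end{algo}

\subsection{Correctness}

\begin{theorem}[Correctness]\label{thm:correct}
Suppose that some pattern $X_0$ is admissible. Then a certificate exists, and every certificate satisfies $t_j=\beta_j(K(X_0))$ for all $j$. For fixed $d$, $\rho$, $a$ and $D$, Algorithm~\ref{algo} runs in polynomial time and uses $O(|\Lambda|^6)$ arithmetic operations.
\end{theorem}

The proof uses three lemmas.

\begin{lemma}[Linear system]\label{lem:system}
Certificates are the solutions of a system of $O(|\Lambda|^2)$ linear equations in $O(|\Lambda|^2)$ unknowns, with bounded integer coefficients. The system can be written down with $O(|\Lambda|^4)$ operations.
\end{lemma}

\begin{proof}
There are $O(|\Lambda|)$ simplices. For each pair $(\sigma,\tau)$ and each subset $Y\subseteq W_{13}(\sigma,\tau)$, we take as unknowns the common values of $G_X(\sigma,\tau)$ and of $N_X(\sigma,\tau)$ over the patterns with $X\cap W_{13}(\sigma,\tau)=Y$. Together with the $t_j$, this gives $O(|\Lambda|^2)$ unknowns. The set $Y$ decides whether $X$ is admissible on $W_{11}(\sigma,\tau)$, and this test has bounded size. The requirement that $N$ be null sets some unknowns to zero.

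The $(\sigma,\tau)$ entry of $\partial_X-\partial_XG_X\partial_X$ is an affine expression in a bounded number of unknowns. It involves only entries $G_X(\sigma',\tau')$ with $\sigma'\supseteq\sigma$ and $\tau'\subseteq\tau$, so it is determined by $X\cap W_{14}(\sigma,\tau)$. For each subset of this window, Item~1 asks that the expression agree with the one for its restriction to $W_{13}(\sigma,\tau)$, and that it vanish if the subset is admissible on $W_{11}(\sigma,\tau)$. This is a bounded number of equations for each pair.

Item~2 is an identity between functions of $X$. Every function of $X$ is a unique multilinear polynomial in the indicator variables $[v\in X]$, $v\in\Lambda$. Each diagonal entry in Item~2 depends on a bounded number of these variables. It therefore expands into a bounded number of monomials, with coefficients affine in the unknowns. Comparing coefficients gives $O(|\Lambda|)$ equations.
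\end{proof}

\begin{lemma}[Products]\label{lem:product}
Let $A$ and $S$ be families of range $L$, with $S$ narrow. Then $SA$ and $AS$ have range $L+3$. They are $(L+3)$-null if $A$ or $S$ is $L$-null.
\end{lemma}

\begin{proof}
In $(SA)(\sigma,\tau)=\sum_\nu S(\sigma,\nu)A(\nu,\tau)$, only simplices $\nu$ with $\|z_\nu-z_\sigma\|\le3$ contribute. For such $\nu$ and every $\ell$, both $W_\ell(\sigma,\nu)$ and $W_\ell(\nu,\tau)$ lie in $W_{\ell+3}(\sigma,\tau)$. Taking $\ell=L$ and $\ell=L-2$ proves the claims for $SA$. The case of $AS$ is symmetric.
\end{proof}

\begin{lemma}[Existence]\label{lem:existence}
If some pattern $X_0$ is admissible, then a certificate exists.
\end{lemma}

\begin{proof}
We keep $X_0$ fixed and regard everything as a family in the variable $X$. Write $I_0$ and $\partial_0$ for the constant families $I_{X_0}$ and $\partial_{X_0}$.

\medskip\noindent\textbf{Step 1: comparing $X$ with $X_0$.} Set
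\[
f=\varphi_{X_0}I_X,\qquad g=\varphi_XI_0,\qquad h=h_{X,X_0},\qquad k=h_{X_0,X}.
\]
Then $gf=\varphi_X\varphi_{X_0}I_X$ and $fg=\varphi_{X_0}\varphi_XI_0$. Since $X_0$ is admissible, Lemma~\ref{lem:projection} gives $f\partial_X=\partial_0f$ for every $X$. The other identities of a chain homotopy equivalence hold up to the errors
\begin{align*}
N_1&=\partial_Xg-g\partial_0,\\
N_2&=I_X-gf-\partial_Xh-h\partial_X,\\
N_3&=I_0-fg-\partial_0k-k\partial_0 .
\end{align*}
Consider the column of a simplex $\tau$ in any of the families $\partial_X,f,g,h,k,N_1,N_2,N_3$. By Lemmas~\ref{lem:projection} and~\ref{lem:homotopy}, it consists of simplices in $\Offset\tau2\subseteq B(z_\tau,3)$ and depends only on $X\cap\Offset\tau2$. So all these families are narrow and have range~$4$. By the same lemmas, the column of $\tau$ in $N_1$, $N_2$ and $N_3$ vanishes when $X$ is admissible on $\Offset\tau1\subseteq B(z_\tau,2)$. So these three families are $4$-null.

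\medskip\noindent\textbf{Step 2: transporting a generalized inverse.} Let $G_0=I_0G_0I_0$ be a generalized inverse of $\partial_0$, and let $E_0=I_0-\partial_0G_0-G_0\partial_0$. Then
\begin{equation}\label{eq:E0}
\partial_0E_0=E_0\partial_0=0\qquad\text{and}\qquad E_0I_0=E_0 .
\end{equation}
The families $G_0$ and $E_0$ need not be narrow. They are constant, however, and so have range $4$. Define
\[
G=h+gG_0f\qquad\text{and}\qquad E=I_X-\partial_XG-G\partial_X .
\]
By Lemma~\ref{lem:product}, $G$ has range $10$. Expanding and using $f\partial_X=\partial_0f$, we get
\begin{equation}\label{eq:compare}
E-gE_0f=N_2-N_1G_0f ,
\end{equation}
which is $10$-null by Lemma~\ref{lem:product}. By~\eqref{eq:E0},
\[
\partial_X-\partial_XG\partial_X=\partial_XE=\partial_X(E-gE_0f)+N_1E_0f .
\]
The right side is $13$-null. This proves Item~1 of Definition~\ref{def:certificate}.

\medskip\noindent\textbf{Step 3: the traces.} The matrices $f$, $g$ and $E_0$ preserve dimension, so $\tr_j(gE_0f)=\tr_j(E_0fg)$. By the definition of $N_3$ and by~\eqref{eq:E0},
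\[
E_0fg=E_0-E_0N_3-E_0k\partial_0 .
\]
The last term does not contribute to the trace, since $\tr_j(E_0k\partial_0)=\tr_{j-1}(\partial_0E_0k)=0$ for $j\ge1$ and $\partial_0$ vanishes on $0$-chains. Let
\[
N=(E-gE_0f)-E_0N_3\qquad\text{and}\qquad t_j=\tr_jE_0 .
\]
The family $N$ is $10$-null, and for every pattern $X$,
\[
\tr_j(E-N)=\tr_j(gE_0f)+\tr_j(E_0N_3)=\tr_jE_0=t_j .
\]
This proves Item~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correct}]
A certificate exists by Lemma~\ref{lem:existence}. Take any certificate $(G,N,t)$ and evaluate it at $X_0$, where all null families vanish. Item~1 says that $G_{X_0}$ is a generalized inverse of $\partial_{X_0}$. Item~2 and Lemma~\ref{lem:trace} then give $t_j=\beta_j(K(X_0))$. Gaussian elimination solves the system of Lemma~\ref{lem:system} with $O(|\Lambda|^6)$ arithmetic operations, on numbers of polynomial bit length~\cite[Chapter~3]{Schrijver}.
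\end{proof}

\section{Correct inference from samples}\label{sec:samples}

\subsection{The sampling condition in $\Rspace^d$}

For statements about running time, the coordinates of $P$ and the parameters $\eps$, $\delta$, $\reach$ are rational.

\begin{theorem}\label{thm:main}
Fix $d\ge1$ and a rational $\eta\in(0,1)$. There is a deterministic polynomial-time algorithm with the following property. Its input is a set $P$ of $n$ points in $\Rspace^d$ and parameters with $\eps+\delta\le(1-\eta)\reach$. Its output is the sequence of Betti numbers of $\M$, for every compact set $\M$ of reach at least $\reach$ such that $\M\subseteq\Offset P\eps$ and $P\subseteq\Offset\M\delta$. It uses $O(n^6)$ arithmetic operations, with a constant that depends only on $d$ and~$\eta$.
\end{theorem}

After rescaling to $\reach=1$, set
\[
D=(6d+1)^d,\qquad \rho=\frac{\eta}{40D},\qquad a=1-\eta+2\rho,\qquad \Gamma=\frac\rho d\,\mathbb Z^d,\qquad \Lambda=\Gamma\cap\Offset P{(\eps+\rho)} .
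\]
Every point of $\Rspace^d$ is within $\rho$ of $\Gamma$, and every ball of radius $3\rho$ contains at most $D$ points of $\Gamma$. Also $a+24D\rho\le1$ and $\rho\le1/40$. So the assumptions of Section~\ref{sec:patterns} hold.

\begin{lemma}\label{lem:true}
If $\M$ fits $P$, then $X_0=\Gamma\cap\Offset\M\rho$ is an admissible pattern, and $K(X_0)$ has the same integral homology as $\M$.
\end{lemma}

\begin{proof}
Since $\M\subseteq\Offset P\eps$, we have $X_0\subseteq\Lambda$. Since $\M\subseteq\Offset{X_0}\rho$, Lemma~\ref{lem:thin} applies to $X_0$. Together with the nerve theorem, it gives the claim about homology.

Let $z\in\Lambda$. It is within $\eps+\rho$ of $P$, hence within $\eps+\delta+\rho$ of $\M$, hence within $\eps+\delta+2\rho\le a$ of $X_0$. This is Item~1 of Definition~\ref{def:admissible}.

Let $r$ be as in Item~2, and set
\[
U=\Offset{(X_0\cap B(z,r))}{3\rho},\qquad V=\Offset{X_0}{3\rho}\cap B(z,r+7\rho),\qquad U'=\Offset{(X_0\cap B(z,r+10\rho))}{3\rho}.
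\]
Then $U\subseteq V\subseteq U'$. By Lemma~\ref{lem:thin}, moving each $y\in U$ straight to $\pi_\M(y)$ is a homotopy inside $V$. It ends in $\M\cap B(z,r+7\rho)$, which is a subset of $V$. The number $t=\dist(z,\M)$ is at most $\dist(z,X_0)+\rho$, so $t\le r+7\rho<2-t$. By Lemma~\ref{lem:ball}, $\M\cap B(z,r+7\rho)$ is contractible. The inclusion $U\subseteq U'$ is therefore null-homotopic, and Item~2 follows from the functorial nerve theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\eps+\rho<2$, each point of $P$ contributes a bounded number of points to $\Lambda$, so $|\Lambda|=O(n)$. Compute $\Lambda$ and run Algorithm~\ref{algo}. By Lemma~\ref{lem:true} and Theorem~\ref{thm:correct}, it returns the Betti numbers of $\M$ within the stated time.
\end{proof}

\begin{remark}
The constant in Theorem~\ref{thm:main} is exponential in the number of grid points in a window. We have made no attempt to reduce it.
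\end{remark}

\subsection{Surfaces and torsion}

\begin{corollary}\label{cor:surface}
In the setting of Theorem~\ref{thm:main}, suppose that $\M$ is a connected closed surface in $\Rspace^d$. Then the homeomorphism type of $\M$, and hence an abstract triangulation of $\M$, can be computed in polynomial time.
\end{corollary}

\begin{proof}
By the classification of surfaces, $\M$ is orientable of genus $\beta_1/2$ if $\beta_2=1$. Otherwise it is a connected sum of $\beta_1+1$ projective planes. By Lemma~\ref{lem:true}, $\beta_1=O(n)$, so a standard triangulation has size $O(n)$.
\end{proof}

The same method detects torsion. The \emph{torsion exponent} of $\M$ is the least positive integer that annihilates all torsion elements of $H_*(\M;\mathbb Z)$. When it equals $1$, the Betti numbers determine the integral homology.

\begin{proposition}\label{prop:torsion}
In the setting of Theorem~\ref{thm:main}, the torsion exponent of $\M$ can be computed in polynomial time.
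\end{proposition}

This proposition and the three below are proved in Appendix~\ref{app:samples}.

\subsection{Optimality}

\begin{proposition}\label{prop:optimal}
Let $\eps,\delta\ge0$ and $\reach>0$.
\begin{enumerate}
\item If $\eps+\delta<\reach$, any two sets that fit the same sample are homotopy equivalent.
\item If $\eps+\delta\ge\reach$, then for every $d\ge1$ there are two sets in $\Rspace^d$ with different Betti numbers that fit the same sample.
\item If $\eps>0$ and $\eps+\delta>\reach$, then for every $k\ge1$ there are two closed smooth $k$-manifolds in $\Rspace^{k+4}$ with different Betti numbers that fit the same sample.
\end{enumerate}
\end{proposition}

\subsection{Why persistence and shape fitting do not suffice}

One might hope to prove Theorem~\ref{thm:main} by a better reading of the persistence diagram of the offsets of $P$, which is also that of its \v Cech complexes and $\alpha$-complexes. This is impossible.

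\begin{proposition}\label{prop:blind}
Let $\eps=0$ and $\delta=2\reach/3$. There are samples $P_1,P_2\subseteq\Rspace^2$ whose offsets have the same persistence diagrams in all degrees, and sets $\M_1,\M_2$ that fit them, with $\beta_0(\M_1)=2$ and $\beta_0(\M_2)=1$.
\end{proposition}

By Proposition~\ref{prop:optimal}, it would also be enough to find one set that fits $P$. Unless $\mathrm P=\mathrm{NP}$, this cannot be done efficiently in the whole range~\eqref{eq:condition}.

\begin{proposition}\label{prop:hard}
Let $\delta=0.9\,\reach$ and $0\le\eps<0.1\,\reach$. It is NP-hard to decide whether some set fits a given $P\subseteq\Rspace^2$. For $\eps=0$, it is NP-hard to find such a set even under the promise that one exists.
\end{proposition}

\appendix

\section{Omitted proof of Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Let $y\in B(q,3\rho)$ with $q\in X$. Then $t=\dist(y,\M)\le4\rho$, and we may assume that $t>0$. Write $y=x+tu$ with $x=\pi_\M(y)$ and $\|u\|=1$. By~\eqref{eq:federer}, $\|q-(x+u)\|\ge1-\rho$. Squaring and using $\|q-x\|\le7\rho$, we get
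\[
\langle q-x,u\rangle\le\rho+\tfrac12\|q-x\|^2\le\rho+\tfrac{49}2\rho^2\le2\rho .
\]
So the distance from $x+su$ to $q$ increases with $s$ for $s\ge2\rho$. It follows that $x+su\in B(q,3\rho)$ whenever $2\rho\le s\le t$. For $0\le s\le2\rho$, the point $x+su$ is within $2\rho$ of $x$, which is within $\rho$ of $X$. Hence $[y,x]\subseteq\Offset X{3\rho}$. Moving along these segments is the required deformation retraction.
\end{proof}

\section{Omitted proofs of Section~\ref{sec:samples}}\label{app:samples}

\subsection{Torsion}

\begin{proof}[Proof of Proposition~\ref{prop:torsion}]
Let $X_0$ be the pattern of Lemma~\ref{lem:true}. Consider the pairs $(m,G)$, where $m$ is an integer and $G$ is an integer family of range $13$ that raises dimension by one, such that $m\partial_X-\partial_XG_X\partial_X$ is $13$-null. As in Lemma~\ref{lem:system}, these are the integer solutions of a homogeneous linear system of polynomial size. A basis of the solution lattice can be computed in polynomial time~\cite[Chapter~5]{Schrijver}. This gives a generator of the ideal of values taken by $m$. We claim that the generator is the torsion exponent, that is, the least common multiple of the non-zero invariant factors of $\partial_0=\partial_{X_0}$.

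Put $\partial_0$ in Smith normal form in each dimension. This shows that an integer matrix $G_0=I_0G_0I_0$ raising dimension by one and satisfying $\partial_0G_0\partial_0=m\partial_0$ exists if and only if every non-zero invariant factor divides $m$. A solution $(m,G)$ gives such a matrix, namely $I_0G_{X_0}I_0$.

Conversely, let $G_0$ be such a matrix. The families $f$, $g$, $h$ in the proof of Lemma~\ref{lem:existence} are integral. Set
\[
G=mh+gG_0f,\qquad E_0=mI_0-\partial_0G_0-G_0\partial_0,\qquad E=mI_X-\partial_XG-G\partial_X .
\]
Then $\partial_0E_0=0$, and~\eqref{eq:compare} becomes $E-gE_0f=mN_2-N_1G_0f$. Therefore
\[
m\partial_X-\partial_XG\partial_X=\partial_X(E-gE_0f)+N_1E_0f
\]
is $13$-null, and $(m,G)$ is a solution.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Proposition~\ref{prop:optimal}]
\textbf{Item 1.} If $\M$ and $\M'$ fit $P$, each lies within $\eps+\delta<1$ of the other. So $\pi_{\M'}\colon\M\to\M'$ and $\pi_\M\colon\M'\to\M$ are continuous. For $x\in\M$, the segment from $x$ to $\pi_\M(\pi_{\M'}(x))$ has both ends on $\M$ and length less than $2$. Projecting these segments onto $\M$ gives a homotopy from the identity to $\pi_\M\circ\pi_{\M'}$. The other composition is handled in the same way.

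\medskip\noindent\textbf{Item 2.} If $\delta\ge1$, take a unit vector $u$. Both $\{0\}$ and $\{-u,u\}$ fit $P=\{-u,0,u\}$.

Otherwise, $r=1-\delta$ satisfies $0<r\le\eps$. Let $\M=B(0,2)$ and $\M'=\{x\mid1\le\|x\|\le2\}$. Both have reach at least $1$, and their Betti numbers differ in degree $d-1$. Let $P$ be a finite subset of the shell $\{x\mid r\le\|x\|\le2\}$ such that every point of the shell is within $r$ of $P$, and every point of the sphere $\|x\|=r$ is within $r$ of a point of $P$ on that sphere. Then $P\subseteq\M$ and $P\subseteq\Offset{(\M')}\delta$. A point of $B(0,r)$ lies on a segment $[0,x]$ with $\|x\|=r$, and both ends of this segment are within $r$ of one point of $P$. Hence $\M'\subseteq\M\subseteq\Offset P\eps$, and both sets fit $P$.

\medskip\noindent\textbf{Item 3.} Choose $0<\eps'<\eps$ with $\eps'+\delta>1$. Let $V_m\subseteq\Rspace^2$ be the vertex set of a regular $m$-gon of side $2$, and let $C_m$ be its circumscribed circle. Both have reach at least $1$. The arcs between consecutive vertices have length tending to $2$ as $m$ grows. For all large $m$ there is therefore a finite set $Q_m\subseteq C_m$ with $Q_m\subseteq\Offset{V_m}\delta$ and $C_m\subseteq\Offset{Q_m}{\eps'}$. Let $S$ be the unit sphere of $\Rspace^k$, and let $T\subseteq S$ be a finite set such that every point of $S$ is within $\eps-\eps'$ of $T$. Set
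\[
\M=V_m\times C_{m+1}\times S,\qquad \M'=C_m\times V_{m+1}\times S,
\]
\[
P=\bigl((V_m\times Q_{m+1})\cup(Q_m\times V_{m+1})\bigr)\times T .
\]
Nearest points in a product are found factor by factor, so $\M$ and $\M'$ have reach at least $1$. Both are closed smooth $k$-manifolds that fit $P$. Their numbers of components are in the ratio $m:(m+1)$.
\end{proof}

\subsection{Persistence and shape fitting}

\begin{proof}[Proof of Proposition~\ref{prop:blind}]
Let $P_1$ consist of four collinear points with spacing $2/3$, and let $\M_1$ consist of the two extreme points. Let $P_2$ consist of the origin and three points at distance $2/3$ from it, at mutual angles $2\pi/3$, and let $\M_2=\{0\}$. Then $\M_i$ fits $P_i$.

For $r<1/3$, both $r$-offsets consist of four disjoint disks. For $r\ge1/3$, both are contractible. This is clear for $P_1$. For $P_2$, whenever some of the outer disks have a common point, they also have one in the central disk: for one disk take the point halfway to its center, for two the midpoint of their centers, and for three the origin. So the nerve is a cone. Both diagrams thus consist of three intervals $[0,1/3)$ and one interval $[0,\infty)$, all in degree~$0$.
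\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Deciding whether a planar graph of maximum degree $3$ has a perfect code is NP-complete~\cite{FH}. We reduce from this problem in three steps.

\medskip\noindent\textbf{Step 1: subdividing.} Replacing an edge $uv$ by a path $u,w_1,w_2,w_3,v$ does not change whether a perfect code exists. Indeed, for an indicator vector $x$, the equations at $w_1,w_2,w_3$ are equivalent to $x_{w_1}=x_v$, $x_{w_3}=x_u$ and $x_{w_2}=1-x_u-x_v$. With these values, the equations at $u$ and $v$ are the original ones, and they imply $x_u+x_v\le1$.

\medskip\noindent\textbf{Step 2: drawing.} A planar graph of maximum degree at most $4$ can be drawn in polynomial time on an integer grid of polynomial size, with its edges as internally disjoint grid paths~\cite{Valiant}. Scale the drawing by $10$. In the middle of one straight run of each path, insert up to two detours of height and width $1$. Each adds $2$ to the length, so we can make every path length congruent to $1$ modulo $3$. Now divide each unit segment into four edges, which preserves these congruences. By Step~1, the resulting graph $H$ has a perfect code if and only if the original graph does.

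Rescale so that the edges of $H$ have length $0.9$, and let $P$ be its vertex set. Two vertices on disjoint segments are at distance at least $3.6$. For two vertices on equal or touching segments, the $\ell_1$-distance is $0.9$ times the distance in $H$. Therefore:
\begin{itemize}
\item vertices at distance at most $2$ in $H$ are at Euclidean distance at most $1.8$;
\item vertices at distance at least $2$ in $H$ are at Euclidean distance at least $0.9\sqrt2>1$;
\item vertices at distance at least $3$ in $H$ are at Euclidean distance at least $0.9\sqrt5>2$.
\end{itemize}

\noindent\textbf{Step 3: equivalence.} A perfect code is a dominating set whose elements are at mutual distance at least $3$ in $H$. So a perfect code of $H$ has reach at least $1$ and fits $P$.

Conversely, suppose that $\M$ fits $P$, and let $C=P\cap\Offset\M\eps$. The disks $B(p,\eps)$ with $p\in C$ are disjoint and cover $\M$. Every point of $P$ is within $0.9+\eps<1$ of $C$, so $C$ dominates $H$. If two distinct points of $C$ were at distance at most $2$ in $H$, their disks would contain points $x,x'\in\M$ with $\|x-x'\|\le1.8+2\eps<2$. Then $\M\cap B(x,\|x-x'\|)$ would be disconnected, contradicting Lemma~\ref{lem:ball}. So $C$ is a perfect code.

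Finally, for $\eps=0$ every set that fits $P$ is a subset of $P$, and a proposed subset can be checked in polynomial time. A polynomial-time algorithm that finds such a set whenever one exists would therefore decide whether one exists.
\end{proof}

\end{document}
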